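\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\SKB}{\mathsf{SKB}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Rad}{\mathsf{RadRng}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathsf{H}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Hopf formulae for skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 18E13, 18G50; Secondary: 16T25, 20J05}
\keywords{Skew brace, Radical ring, Relative commutator, Central extension, Hopf formula}

\begin{document}

\begin{abstract}
Gran, Letourmy and Vendramin determined the central extensions of skew braces relative to groups, radical rings and abelian groups, and derived explicit Hopf formulae from them. The longest part of their argument verifies that the commutator relative to radical rings, which is defined as an additive subgroup, is an ideal. We give a proof in which this verification is needed only for the commutator of a skew brace with itself, where it follows from two one-line identities. The general case and the description of the central extensions are then obtained together by passing to a kernel pair.
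\end{abstract}

\maketitle

\section{Introduction}

Braces were introduced by Rump \cite{Rump}, and skew braces by Guarnieri and Vendramin \cite{GV}, as algebraic tools for the set-theoretic Yang--Baxter equation. A \emph{skew brace} is a set $A$ with two group operations $+$ and $\circ$ related by the law
\[
a\circ(b+c)=a\circ b-a+a\circ c.
\]
The variety $\SKB$ of skew braces has among its subvarieties the groups $\Grp$, the radical rings $\Rad$, and their intersection $\Ab$, the abelian groups.

For a group presented as $F/K$ with $F$ free, Hopf's formula identifies the second integral homology with $(K\cap[F,F])/[K,F]$. The theory begun by Fr\"ohlich \cite{Frolich} and developed in \cite{EVdL1,EVdL2,EGVdL} gives a formula of the same shape for every subvariety $\X$ of a semi-abelian variety. Its denominator is defined abstractly, as the obstruction to an extension being central relative to $\X$. In any given example, the problem is to compute it.

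For skew braces this problem was solved by Gran, Letourmy and Vendramin \cite{GLV}. Given an ideal $I$ of $A$, let $[I,A]_{\Rad}$ be the additive subgroup generated by the elements
\[
a+b-a-b\qquad\text{and}\qquad (a+b)\circ c-b\circ c+c-a\circ c
\]
in which at least one of the arguments belongs to $I$. Their main result \cite[Proposition 4.8 and Theorem 4.13]{GLV} says that \emph{$[I,A]_{\Rad}$ is an ideal, and it vanishes exactly when $A\to A/I$ is central relative to $\Rad$}. Together with the easier analogues for $\Grp$ and $\Ab$, it leads to the Hopf formulae
\[
\HH_2(F/K,\X)\cong\frac{K\cap[F,F]_{\X}}{[K,F]_{\X}},
\qquad \X=\Grp,\ \Rad,\ \Ab,
\]
and to the corresponding Stallings--Stammbach sequences. Later work treats cocommutative Hopf braces \cite{BGS}, Yetter--Drinfeld braces \cite{Let}, and centrality relative to nilpotent objects \cite{GGV}. We know of no other proof for radical rings.

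The proof in \cite{GLV} first shows that $[I,A]_{\Rad}$ is an ideal. This takes four auxiliary identities and seven separate computations, according to the type of generator, the position of the argument lying in $I$, and the side on which one multiplies \cite[Corollary 4.6, Lemma 4.7 and Proposition 4.8]{GLV}. A further calculation \cite[Lemma 4.11]{GLV} then gives the description of the central extensions.

Our observation is that a calculation of this last kind can be made in the \emph{group} $(A,+)/[I,A]_{\Rad}$, before one knows that this quotient is a skew brace. Combined with the absolute case $I=A$, applied to the kernel pair of $A\to A/I$, it identifies $[I,A]_{\Rad}$ with the abstract commutator, which is an ideal by construction. In the absolute case there are no positions to distinguish, and one family of additive maps handles both sides at once. The seven computations are thus replaced by the two identities \eqref{eq:phi1} and \eqref{eq:phi2}.

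Section \ref{sec:prelim} contains the reduction to the absolute case. Sections \ref{sec:grp}, \ref{sec:rad} and \ref{sec:ab} apply it to groups, radical rings and abelian groups, the main result being Theorem \ref{thm:rad}. In Section \ref{sec:hopf} we obtain the Hopf formulae and the five-term sequences by substituting into the general theorem of Everaert and Van der Linden, as is done in \cite{GLV}. No result of \cite{GLV} is used in the proofs. Remarks \ref{rem:braces} and \ref{rem:onto} correct two side statements of that paper.

The theorems proved here and the generators of the commutators are due to \cite{GLV}. The description of the abstract commutator by a kernel pair comes from \cite{EVdL1,EGVdL}. Testing centrality on pairs $(i,0)$ and $(a,a)$, and changing the arguments of a term one at a time, are devices used in \cite{GLV} and, earlier, for the associator of a loop in \cite[Section 4]{EVdL3}.

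\section{Preliminaries}\label{sec:prelim}

Let $A$ be a skew brace. Its two operations have the same neutral element $0$. We write $A_+$ for the group $(A,+)$, which need not be abelian, and $a'$ for the inverse of $a$ in $(A,\circ)$. We put
\[
a*b=-a+a\circ b-b,\qquad [a,b]_+=a+b-a-b,\qquad \rho_a(b)=a\circ b-a.
\]
The skew brace law says that each $\rho_a$ is additive.

An \emph{ideal} is a normal subgroup $I$ of $A_+$ containing $a*i$ and $i*a$ for all $a\in A$ and $i\in I$. The ideals are exactly the kernels of morphisms, so $a+I=I+a=I\circ a$. Surjective morphisms, also called \emph{extensions}, send ideals to ideals. Note that a subgroup of $I_+$ is normal in $A_+$ as soon as it contains $[i,a]_+$ for all $i\in I$ and $a\in A$.

The sign $\equiv$ will denote congruence modulo a specified normal subgroup of $A_+$. We never assume that it is compatible with $\circ$.

\begin{definition}\label{def:central}
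Let $\X$ be a subvariety of $\SKB$, and let $R(A)$ be the smallest ideal of $A$ with $A/R(A)\in\X$. For an ideal $I$ of $A$, consider the skew brace
\[
P=\{(a,b)\in A\times A\mid a+I=b+I\}
\]
and its first and second projections $s,t\colon P\to A$. An extension $A\to B$ with kernel $I$ is \emph{central} relative to $\X$ if $s$ and $t$ agree on $R(P)$. We set
\[
C(I,A)=s\bigl(R(P)\cap\Ker(t)\bigr)=\{a\in A\mid (a,0)\in R(P)\}.
\]
\end{definition}

This is the notion of centrality used in \cite{GLV}; see \cite{JK} for its Galois-theoretic meaning. Since $s$ is surjective, $C(I,A)$ is an ideal of $A$.

\begin{definition}\label{def:comm}
Suppose that $\X$ is given by identities $w=0$, for $w$ in a fixed set $W$ of terms, and that in every skew brace each $w\in W$ vanishes whenever one of its arguments is $0$. We denote by $W(A)$ the \emph{subgroup} of $A_+$ generated by all values of the terms in $W$. For an ideal $I$, we denote by $[I,A]_{\X}$ the \emph{normal subgroup} of $A_+$ generated by the values having at least one argument in $I$.
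\end{definition}

These last values vanish in $A/I$, so $[I,A]_{\X}\subset I$.

\begin{lemma}\label{lem:transfer}
In the situation of Definition \ref{def:comm}, suppose that for every skew brace $A$ and every ideal $I$ of $A$:
\begin{enumerate}
\item[(a)] $W(A)$ is an ideal of $A$;
\item[(b)] for $w\in W$, the class of $w(a_1,\dots,a_n)$ in the group $A_+/[I,A]_{\X}$ depends only on the classes of $a_1,\dots,a_n$ modulo $I$.
\end{enumerate}
Then $[A,A]_{\X}=R(A)$ and $[I,A]_{\X}=C(I,A)$. In particular, $[I,A]_{\X}$ is an ideal. An extension $A\to B$ with kernel $I$ is central if and only if $[I,A]_{\X}=0$.
\end{lemma}

\begin{proof}
By (a), $R(A)=W(A)=[A,A]_{\X}$ for every $A$, and in particular $R(P)=W(P)$. Put $J=[I,A]_{\X}$. By (b), the two group homomorphisms $P_+\to A_+/J$ induced by $s$ and $t$ agree on the generators of the group $W(P)$. Hence
\begin{equation}\label{eq:st}
s(x)\equiv t(x)\pmod J\qquad\text{for all }x\in R(P),
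\end{equation}
and so $C(I,A)\subset J$.

Conversely, let $u=w(a_1,\dots,a_n)$ with $w\in W$ and $a_k\in I$. Evaluate $w$ in $P$, taking $(a_k,0)$ as the $k$th argument and $(a_j,a_j)$ as the $j$th argument for $j\ne k$. The result is $(u,0)$, so $u\in C(I,A)$. Since $C(I,A)$ is normal in $A_+$, it contains $J$.

If $J=0$, the extension is central by \eqref{eq:st}. If it is central, then $(a,0)\in R(P)$ forces $a=0$, so $J=C(I,A)=0$.
\end{proof}

\section{The subvariety of groups}\label{sec:grp}

The subvariety $\Grp$ consists of the skew braces whose two operations coincide. We take $W=\{a*b\}$. The following is \cite[Propositions 3.3 and 3.5]{GLV}.

\begin{proposition}\label{prop:grp}
Let $I$ be an ideal of a skew brace $A$. Then $[I,A]_{\Grp}$ equals the ideal $C(I,A)$, and it is generated as an additive subgroup by the elements $i*b$, $b*i$ and $c+b*i-c$, with $i\in I$ and $b,c\in A$. An extension $f\colon A\to B$ is central relative to $\Grp$ if and only if $[\Ker(f),A]_{\Grp}=0$.
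\end{proposition}

\begin{proof}
The skew brace law gives the familiar identity
\begin{equation}\label{eq:star}
a*(c+b)=a*c+c+a*b-c.
\end{equation}
Thus, for each fixed $a$, the elements $a*b$ generate a normal subgroup of $A_+$. This proves the assertion about generators. It also shows that $W(A)$ is normal, and hence an ideal, since it contains every $a*b$.

For condition (b), let $i\in I$ and work modulo $[I,A]_{\Grp}$. By \eqref{eq:star}, $a*(b+i)\equiv a*b$. Since $i\circ x\equiv i+x$ for every $x\in A$, we also have
\[
(i\circ a)*b\equiv-(i+a)+(i+a\circ b)-b=a*b.
\]
Lemma \ref{lem:transfer} now applies.
\end{proof}

\section{The subvariety of radical rings}\label{sec:rad}

A radical ring becomes a skew brace under $a\circ b=a+ab+b$. By \cite{Rump}, the skew braces that arise in this way are those in which $+$ is commutative and the \emph{right distributor}
\[
[a,b,c]=(a+b)\circ c-b\circ c+c-a\circ c
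\]
is identically zero. We therefore take $W=\{[a,b]_+,\,[a,b,c]\}$. Both terms vanish when one of their arguments is $0$. Their values with an argument in $I$ generate a subgroup of $I_+$ containing every $[i,a]_+$, which is therefore already normal in $A_+$. So Definition \ref{def:comm} gives the subgroup $[I,A]_{\Rad}$ of the introduction.

Put $\sigma_c(x)=x\circ c-c$. The distributor measures the failure of $\sigma_c$ to be additive:
\begin{equation}\label{eq:defect}
[a,b,c]=\sigma_c(a+b)-\sigma_c(b)-\sigma_c(a).
\end{equation}

\begin{lemma}\label{lem:absolute}
For every skew brace $A$, the subgroup $W(A)$ is an ideal.
\end{lemma}

\begin{proof}
The subgroup $N=W(A)$ contains all additive commutators, so it is normal and $A_+/N$ is abelian. Denote classes modulo $N$ by a bar. By \eqref{eq:defect}, each map $\overline{\sigma}_c\colon A_+\to A_+/N$ is additive. For $c,d\in A$, define
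\[
\varphi_{d,c}\colon A_+\to A_+/N,\qquad
\varphi_{d,c}(x)=\overline{d\circ x\circ c-d\circ c}.
\]
All these maps are additive, because
\begin{equation}\label{eq:phi1}
\varphi_{d,c}(x)=\overline{\sigma}_c(d\circ x)-\overline{\sigma}_c(d)=\overline{\sigma}_c(\rho_d(x)).
\end{equation}
It follows that, for every $e\in A$,
\begin{equation}\label{eq:phi2}
\varphi_{d,c}(\sigma_e(x))=\varphi_{d,c}(x\circ e)-\varphi_{d,c}(e)=\varphi_{d,e\circ c}(x).
\end{equation}
The right-hand side is additive in $x$, so $\varphi_{d,c}([a,b,e])=0$ by \eqref{eq:defect}. Having an abelian codomain, $\varphi_{d,c}$ also kills the additive commutators. Hence $\varphi_{d,c}(N)=0$.

Taking $c=0$, and then $d=0$, we get $d\circ n\equiv d$ and $n\circ c\equiv c$ modulo $N$ for all $n\in N$ and $c,d\in A$. Thus $d*n$ and $n*c$ lie in $N$.
\end{proof}

\begin{lemma}\label{lem:invariance}
Let $I$ be an ideal of a skew brace $A$. The classes of $[a,b]_+$ and $[a,b,c]$ in the group $A_+/[I,A]_{\Rad}$ depend only on the classes of $a,b,c$ modulo $I$.
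\end{lemma}

\begin{proof}
We work modulo $[I,A]_{\Rad}$. The elements of $I$ become central, which settles the case of $[a,b]_+$.

Let $i\in I$. By \eqref{eq:defect}, $\sigma_c(x+y)\equiv\sigma_c(x)+\sigma_c(y)$ whenever $x$ or $y$ lies in $I$. Since $\sigma_c(i)\in I$, we obtain
\begin{align*}
[i+a,b,c]&\equiv\sigma_c(i)+\sigma_c(a+b)-\sigma_c(b)-\sigma_c(a)-\sigma_c(i)\equiv[a,b,c],\\
[a,b+i,c]&\equiv\sigma_c(a+b)+\sigma_c(i)-\sigma_c(i)-\sigma_c(b)-\sigma_c(a)=[a,b,c].
\end{align*}
For the third argument, the skew brace law and the fact that $x*i\in I$ give
\[
\sigma_{c+i}(x)=x\circ c+x*i-c\equiv\sigma_c(x)+x*i .
\]
Therefore $[a,b,c+i]\equiv[a,b,c]+\delta$, where $\delta=(a+b)*i-b*i-a*i$ does not depend on $c$. Setting $c=0$ shows that $\delta\equiv[a,b,i]\equiv0$.
\end{proof}

Following \cite{GLV}, let $Z_R(A)$ be the set of elements $z$ in the centre of $A_+$ such that $[z,b,c]=[b,z,c]=[b,c,z]=0$ for all $b,c\in A$.

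\begin{theorem}\label{thm:rad}
For every ideal $I$ of a skew brace $A$, the additive subgroup $[I,A]_{\Rad}$ is an ideal, equal to $C(I,A)$. The reflection of $A$ in $\Rad$ is $A/[A,A]_{\Rad}$. For an extension $f\colon A\to B$, the following are equivalent:
\begin{enumerate}
\item $f$ is central relative to $\Rad$;
\item $[\Ker(f),A]_{\Rad}=0$;
\item $\Ker(f)\subset Z_R(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:absolute} and \ref{lem:invariance} are conditions (a) and (b) of Lemma \ref{lem:transfer}, which gives the first two assertions and the equivalence of (1) and (2). Condition (3) says precisely that the generators of $[\Ker(f),A]_{\Rad}$ are zero.
\end{proof}

\begin{remark}\label{rem:braces}
Condition (a) cannot be dropped from Lemma \ref{lem:transfer}. The subvariety of braces is given by $W=\{[a,b]_+\}$, which satisfies (b). It is asserted in \cite[Remark 4.14]{GLV} that an extension $f\colon A\to B$ is central relative to braces as soon as $\Ker(f)$ is central in $A_+$. The following example shows that this is not so.

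Let $V=\mathbb{F}_2^2$ and $G=\mathrm{GL}(V)$. Then $A=V\times G$ is a skew brace under
\[
(v,g)+(u,h)=(v+u,gh),\qquad (v,g)\circ(u,h)=(v+gu,gh).
\]
The projection onto $G\in\Grp$ is an extension whose kernel $I=V\times\{1\}$ is central in $A_+$. Choose a commutator $g\neq1$ in $G$ and a vector $v$ with $gv\ne v$, and put $r=(0,g)$ and $k=(v,1)$. The pair $(r,r)$ is an additive commutator in $P$, so the ideal $R(P)$ contains $(r,r)*(k,0)=(r*k,0)$. But $r*k=(gv-v,1)$ is not the zero of $A$, so the extension is not central. The Hopf formula relative to braces in \cite[Section 6]{GLV} rests on that assertion, and we do not include it below.
\end{remark}

\section{The subvariety of abelian groups}\label{sec:ab}

For $\Ab$ we take $W=\{a*b,\,[a,b]_+\}$. Write $[a,b]_\circ=a\circ b\circ a'\circ b'$. The following is \cite[Propositions 5.3 and 5.4]{GLV}.

\begin{proposition}\label{prop:ab}
Let $I$ be an ideal of a skew brace $A$. Then $[I,A]_{\Ab}$ equals the ideal $C(I,A)$, and it is generated as an additive subgroup by the elements $[i,b]_+$, $i*b$ and $[i,b]_\circ$, with $i\in I$ and $b\in A$. An extension $f\colon A\to B$ is central relative to $\Ab$ if and only if $[\Ker(f),A]_{\Ab}=0$.
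\end{proposition}

\begin{proof}
The subgroup $W(A)$ contains every $[a,b]_+$ and every $a*b$, so it is an ideal. Put $J=[I,A]_{\Ab}$. Condition (b) holds for $a*b$ by the proof of Proposition \ref{prop:grp}, since $[I,A]_{\Grp}\subset J$. It holds for $[a,b]_+$ because $I_+/J$ is central in $A_+/J$. So Lemma \ref{lem:transfer} applies.

It remains to compare $J$ with the subgroup $L$ generated by the listed elements. Modulo the ideal $J$ we have $i\circ b\equiv i+b\equiv b+i\equiv b\circ i$, so $L\subset J\subset I$. As $L$ contains every $[i,b]_+$, it is normal in $A_+$. With $k=[i,b]_\circ\in L$, we have modulo $L$
\[
b+i\equiv i+b\equiv i\circ b=k\circ(b\circ i)\equiv k+b\circ i\equiv b\circ i.
\]
Hence $b*i\in L$, and $J\subset L$.
\end{proof}

\section{Hopf formulae for homology}\label{sec:hopf}

Let $\X$ be a subvariety of $\SKB$. The free skew brace comonad gives a simplicial resolution of each skew brace $B$. Apply the reflector $A\mapsto A/R(A)$ to it and take the Moore complex. The homology of this complex in degree $n-1$ is the comonadic homology $\HH_n(B,\X)$ of \cite{BB,EVdL2}.

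Being a variety of $\Omega$-groups, $\SKB$ is semi-abelian \cite{JMT}. The general results of Everaert and Van der Linden (\cite{EVdL1} and \cite[Theorems 1.2 and 6.9]{EVdL2}; see also \cite{EGVdL}) therefore apply to every subvariety $\X$. In the notation of Definition \ref{def:central}, they state that
\begin{equation}\label{eq:hopf}
\HH_1(B,\X)\cong\frac{B}{R(B)},\qquad
\HH_2(B,\X)\cong\frac{K\cap R(F)}{C(K,F)}
\end{equation}
whenever $B\cong F/K$ with $F$ free, and that every extension $A\to B$ with kernel $I$ gives an exact sequence
\begin{equation}\label{eq:five}
\HH_2(A,\X)\to\HH_2(B,\X)\to\frac{I}{C(I,A)}\to\HH_1(A,\X)\to\HH_1(B,\X)\to0.
\end{equation}
The preceding sections compute $R$ and $C$ for our three subvarieties.

\begin{theorem}\label{thm:hopf}
Let $\X$ be $\Grp$, $\Rad$ or $\Ab$. If $B\cong F/K$ with $F$ a free skew brace, then
\[
\HH_1(B,\X)\cong\frac{B}{[B,B]_{\X}},\qquad
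\HH_2(B,\X)\cong\frac{K\cap[F,F]_{\X}}{[K,F]_{\X}}.
\]
Every extension of skew braces $f\colon A\to B$ with kernel $I$ gives an exact sequence
\[
\HH_2(A,\X)\xrightarrow{\HH_2(f)}\HH_2(B,\X)\to\frac{I}{[I,A]_{\X}}\to\HH_1(A,\X)\xrightarrow{\HH_1(f)}\HH_1(B,\X)\to0
\]
in $\X$.
\end{theorem}

\begin{proof}
The hypotheses of Lemma \ref{lem:transfer} were verified in Sections \ref{sec:grp}, \ref{sec:rad} and \ref{sec:ab}. Substitute its two equalities into \eqref{eq:hopf} and \eqref{eq:five}.
\end{proof}

\begin{remark}\label{rem:onto}
In \cite[Theorem 6.1]{GLV} the arrow $\HH_2(f)$ is drawn as a surjection, presumably by a misprint. It need not be one. Take $\X=\Grp$, let $A$ be free on one generator, and put $I=[A,A]_{\Grp}$. Then $\HH_2(A,\Grp)=0$, whereas $\HH_2(A/I,\Grp)\cong I/[I,A]_{\Grp}$ is nonzero. Indeed, the surjection from $A$ to the radical ring $2\mathbb{Z}/8\mathbb{Z}$ that sends the generator to $2$ maps $I$ onto $4\mathbb{Z}/8\mathbb{Z}$ and $[I,A]_{\Grp}$ to zero.
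\end{remark}

\end{document}
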